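\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dvg}{\operatorname{div}}
\newcommand{\cond}{\operatorname{cond}}
\newcommand{\range}{\operatorname{range}}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bV}{\mathbf V}
\newcommand{\RM}{\mathbf{RM}}

\title{A Patch BDDC/FETI Preconditioner with Uniformly Bounded Condition Number for Three-Field Discretizations of Biot's Consolidation Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chu, Pavarino and Zampini reduced the three-field discretization of Biot's model to a symmetric positive definite interface system. For a block diagonal BDDC/FETI-DP preconditioner and the storage coefficient $c_0=\alpha^2/\lambda$, they proved a condition number bound $C(1+\log(H/h))^2$. We construct a preconditioner for the same system whose condition number is bounded by a constant. This constant is independent of the mesh size, the number of subdomains, the primal variables, and the values and jumps of all five material coefficients. Zero storage is allowed, and away from a layer along the subdomain boundaries the coefficients may vary arbitrarily. The local problems are posed on patches of subdomains. The coarse problem is sparse, with five unknowns per subdomain in two dimensions and eight in three. Two lower bounds show why the structure of the preconditioner has to change. Subdomain-local solvers with boundedly many coarse unknowns per subdomain cannot improve on the squared logarithm, and no block diagonal preconditioner is robust with respect to coefficient jumps.
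\end{abstract}

\section{Introduction}
Biot's model couples the deformation of a porous solid to the flow of the fluid that saturates it. Taking the total pressure as a third unknown \cite{LMW,OR} gives locking-free discretizations built from a stable Stokes pair and a Lagrange element. The resulting linear systems depend on five coefficients: the Lam\'e parameters $\mu$ and $\lambda$, the Biot--Willis coefficient $\alpha$, the conductivity $\kappa$ and the storage coefficient $c_0$. In heterogeneous media these can change by orders of magnitude from one material to the next.

Parameter-robust block preconditioners were developed in \cite{LMW}, and for other discretizations in, e.g., \cite{BKMR,WZ}. Viscosity jumps in the two-phase Stokes problem were analyzed in \cite{OlR}. Dual-primal methods with continuous pressures were introduced for the Stokes equations in \cite{LT,TL} and extended to almost incompressible elasticity in \cite{WZSP}. An adaptive method for general saddle point problems, with a coarse space determined by local eigenvalue problems, is given in \cite{NT}.

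The closest work is that of Chu, Pavarino and Zampini \cite{CPZ}. They reduce the Biot system to a positive definite matrix $G$ acting on the two interface pressures and a Lagrange multiplier. For a block diagonal preconditioner they prove the bound $C(1+\log(H/h))^2$ \cite[Theorem 5.7]{CPZ}, which is the best that we know for this matrix. Their analysis assumes $c_0=\alpha^2/\lambda$, constant coefficients in each subdomain and a suitable primal space. It uses a global inf-sup condition, and one of its estimates carries the factor $\max_i\mu_i/\lambda_i$. In their tests with a checkerboard Young's modulus, the smallest eigenvalue falls from $0.24$ to $0.03$.

We make two contributions. First, we construct a preconditioner $M$ for the same matrix with
\[
\cond(M^{-1}G)\le C
\]
(Theorem \ref{thm:main}). The bound covers all $c_0\ge0$, all ratios $\lambda/\mu>0$, arbitrary jumps and every admissible primal space. No eigenvalue problems are solved. Every estimate in the proof takes place in one subdomain, so coefficients of neighboring subdomains are never compared and no global constant enters. Second, we show that such a bound is impossible within the structure used in \cite{CPZ}. With subdomain-local solvers and $O(N)$ coarse unknowns for $N$ subdomains, the squared logarithm cannot be avoided (Theorem \ref{thm:local}). In particular, the bound of \cite{CPZ} is sharp. With a block diagonal preconditioner, the condition number can grow linearly in the coefficient contrast (Theorem \ref{thm:block}).

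Our construction uses several known ideas. Partial assembly and averaging come from BDDC \cite{D,MS}, and the final step is the fictitious space argument \cite{Nep}. Rigid motions are treated as in FETI and total FETI \cite{FR,DHK}. Overlap along the interface removes the logarithms in Smith's vertex space method \cite{Sm}, and Neumann problems on overlapping subdomains appear in \cite{KS}. Coarse spaces that minimize energy under constraints on averages were studied for scalar problems in \cite{SVZ}. The special role of a layer along the interface was identified in \cite{PS}. Logarithmic lower bounds for particular substructuring methods are due to Brenner, Sung and He \cite{BS,BH}, whereas Theorem \ref{thm:local} allows arbitrary local solvers and coarse spaces.

Section \ref{sec:model} describes the discretization, and Section \ref{sec:DD} writes the reduced system in terms of subdomain energies. The preconditioner is defined in Section \ref{sec:prec} and analyzed in Section \ref{sec:conv}. Section \ref{sec:lower} contains the lower bounds.

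\section{Mixed finite element discretization}\label{sec:model}
Let $\Omega\subset\mathbb R^d$, $d=2,3$, be a connected polygonal or polyhedral domain. It is split into $N$ nonoverlapping connected subdomains $\Omega_i$ of diameter $H_i$, with interface $\Gamma$. We consider
\begin{equation}\label{eq:biot}
\begin{aligned}
-\dvg(2\mu\,\epsilon(\bu))+\nabla\xi&=\mathbf f,\\
-\dvg\bu-\lambda^{-1}(\xi-\alpha p)&=0,\\
\alpha\lambda^{-1}(\xi-\alpha p)-c_0p+\dvg(\kappa\nabla p)&=g,
\end{aligned}
\end{equation}
for the displacement $\bu$, the total pressure $\xi$ and the fluid pressure $p$. The time step is absorbed in $\kappa$. We impose $\bu=0$ on $\Gamma_d$ and $p=0$ on $\Gamma_p$, two parts of $\partial\Omega$ of positive measure, and natural conditions elsewhere. The coefficients are bounded and measurable, with $\alpha,c_0\ge0$. The functions $\mu$, $\lambda$ and the symmetric matrix $\kappa$ have positive lower bounds. None of these bounds enters our estimates. For $c_0=\alpha^2/\lambda$, \eqref{eq:biot} is the system of \cite{CPZ}.

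Define
\begin{gather*}
a_i(\bu,\bv)=\int_{\Omega_i}2\mu\,\epsilon(\bu):\epsilon(\bv),\qquad
b_i(\bv,\xi)=-\int_{\Omega_i}\xi\dvg\bv,\\
e_i(\xi,p;\eta,q)=\int_{\Omega_i}\Big(\lambda^{-1}(\xi-\alpha p)(\eta-\alpha q)+c_0\,pq+\kappa\nabla p\cdot\nabla q\Big).
\end{gather*}
Let $a,b,e$ be the sums over $i$, and write $e_i(\xi,p)=e_i(\xi,p;\xi,p)$. The discrete solution $(\bu,\xi,p)\in\bV\times W\times Q$ satisfies
\begin{equation}\label{eq:discrete}
a(\bu,\bv)+b(\bv,\xi)=(\mathbf f,\bv),\qquad b(\bu,\eta)-e(\xi,p;\eta,q)=(g,q)
\end{equation}
for all $(\bv,\eta,q)\in\bV\times W\times Q$. The form $e$ is positive definite on $W\times Q$, since $|\Gamma_p|>0$.

\begin{assumption}\label{as:fe}
The mesh is conforming and shape regular, consists of simplices or parallelepipeds, and resolves the subdomains, $\Gamma_d$ and $\Gamma_p$. The spaces $\bV$ and $Q$ are continuous Lagrange spaces that include the Dirichlet conditions, and $\bV$ may also be the $P_1$ iso $P_2$ space. The space $W$ is either
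\begin{itemize}
\item[(a)] a continuous Lagrange space, or
\item[(b)] the space of piecewise constants, in which case the mesh is quasi-uniform in each subdomain.
\end{itemize}
\end{assumption}

This includes the three element families tested in \cite{CPZ}. We use standard bases. Each basis function $\varphi_k$ is attached to a point $z_k$ and is nonzero exactly on the closed elements that contain $z_k$. In case (a) we take hierarchical bases for $W$ and $Q$ if their degrees differ, so that the shape functions of the lower degree are among those of the higher degree. On an element $K$ of diameter $h_K$, every finite element function $f=\sum_kf_k\varphi_k$ satisfies
\begin{equation}\label{eq:elem}
\|f\|_K^2\simeq|K|\sum_{z_k\in K}|f_k|^2,\qquad\|\nabla f\|_K\le Ch_K^{-1}\|f\|_K .
\end{equation}
Here $\|\cdot\|_K$ is the $L^2(K)$ norm. We write $\RM$ for the space of rigid motions.

\begin{assumption}\label{as:sub}
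Each $\Omega_i$ contains a connected open set $D_i$ that is a union of elements and has a mesh vertex in its interior. On $D_i$ the coefficients are scalar constants $\mu_i,\lambda_i,\alpha_i,\kappa_i,c_{0,i}$. Let a bar denote the mean over $D_i$, and let $\Pi_i$ be the $L^2(D_i)$ projection onto $\RM$. There are constants $C_P$, $C_K$ and $\beta\in(0,1]$ such that, with all norms taken over $D_i$,
\begin{align}
\|q-\bar q\|&\le C_PH_i\|\nabla q\| &&\forall q\in H^1(D_i),\label{eq:poincare}\\
\|\nabla\bv\|^2+H_i^{-2}\|\bv\|^2&\le C_K\big(\|\epsilon(\bv)\|^2+H_i^{-2}\|\Pi_i\bv\|^2\big)&&\forall\bv\in H^1(D_i)^d,\label{eq:korn}\\
\beta\|\eta-\bar\eta\|&\le\sup_{\bv\in\bV\cap H^1_0(D_i)^d}\frac{(\dvg\bv,\eta)}{\|\nabla\bv\|}&&\forall\eta\in W.\label{eq:infsup}
\end{align}
\end{assumption}

The choice $D_i=\Omega_i$ gives the subdomainwise constant coefficients of \cite{CPZ}. One may also take a layer along $\partial\Omega_i$ of width proportional to $H_i$, and then nothing is required of the coefficients in the core $\Omega_i\setminus D_i$. Inequalities \eqref{eq:poincare} and \eqref{eq:korn} are the scaled Poincar\'e and Korn inequalities. The local Stokes condition \eqref{eq:infsup} replaces the global one in \cite{CPZ}. It holds for the usual stable pairs under the usual conditions on the mesh of $D_i$; see \cite{BBF}.

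\section{Subspace decomposition and interface operators}\label{sec:DD}
\subsection{Dual-primal decomposition}
Let $W_i$ and $Q_i$ be the restrictions of $W$ and $Q$ to $\Omega_i$. Let $\bV_i$ be the finite element displacement space on $\Omega_i$ with \emph{no} boundary conditions. A choice of primal variables determines a partially assembled space
\[
\bV\subset\widetilde\bV\subset\prod_{i=1}^N\bV_i .
\]
We only require that $a$ be positive definite on $\widetilde\bV$. The jump matrix $B_\Delta$ acts on $\widetilde\bV$, has kernel $\bV$, and has range $\Lambda$. Thus every functional on $\widetilde\bV$ that vanishes on $\bV$ equals $\bv\mapsto\lambda_\Delta^TB_\Delta\bv$ for exactly one $\lambda_\Delta\in\Lambda$.

We denote by $\xi_\Gamma$ and $p_\Gamma$ the coefficients of the pressure basis functions shared by several subdomains. In case (b), $\xi_\Gamma$ is absent.

\subsection{Reduced system of linear equations}
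Following \cite{CPZ}, we pose \eqref{eq:discrete} with $\bu\in\widetilde\bV$ and enforce $B_\Delta\bu=0$ by a multiplier $\lambda_\Delta$. We then eliminate $\bu$ and the interior pressures. After a change of sign, this leaves a symmetric positive definite matrix $G$ on the space $Y$ of vectors $y=(\xi_\Gamma,p_\Gamma,\lambda_\Delta)$. Eliminating $\bu$ first shows that
\begin{equation}\label{eq:G}
y^TGy=\min_{\xi,p}\Big\{\max_{\bv\in\widetilde\bV}\big[2b(\bv,\xi)+2\lambda_\Delta^TB_\Delta\bv-a(\bv,\bv)\big]+e(\xi,p)\Big\},
\end{equation}
where $(\xi,p)\in W\times Q$ ranges over the pairs with interface values $(\xi_\Gamma,p_\Gamma)$.

\subsection{Preliminary results}
We now express \eqref{eq:G} through energies of single subdomains. The form
\[
a_i^+(\bv,\bv)=a_i(\bv,\bv)+\mu_iH_i^{-2}\|\Pi_i\bv\|_{D_i}^2
\]
is positive definite on $\bV_i$. Let $\|\cdot\|_{*,i}$ be its dual norm. If $\ell\in\bV_i'$ vanishes on $\RM$, then replacing $\bv$ by $\bv-\Pi_i\bv$ gives
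\begin{equation}\label{eq:dual}
\|\ell\|_{*,i}^2=\max_{\bv\in\bV_i}\big[2\ell(\bv)-a_i^+(\bv,\bv)\big]=\max_{\bv\in\bV_i}\big[2\ell(\bv)-a_i(\bv,\bv)\big].
\end{equation}

Define the space of tractions and the product space
\[
T=\Big\{t=(t_i)_i:\ t_i\in\bV_i',\ \ \sum_it_i(\bv|_{\Omega_i})=0\ \ \forall\bv\in\bV\Big\},\qquad X=W\times Q\times T .
\]
Each $t_i$ lies in the space $T_i$ of functionals that vanish on $\bV_i\cap H_0^1(\Omega_i)^d$. Hence $x\in X$ has restrictions $x_i\in X_i:=W_i\times Q_i\times T_i$. On $X_i$ we define the local energy and the two local means
\begin{equation}\label{eq:si}
s_i(\xi,p,t_i)=\|b_i(\cdot,\xi)+t_i\|_{*,i}^2+e_i(\xi,p),\qquad m_i(\xi,p,t_i)=(\bar\xi,\bar p).
\end{equation}
The form $s(x)=\sum_is_i(x_i)$ is positive definite on $X$, because $e$ is positive definite. Moreover, $s_i$ is positive definite on $\ker m_i$. Indeed, $e_i(\xi,p)=0$ and $\bar p=0$ imply $p=0$, and then $\xi=0$.

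We call $x$ \emph{balanced}, and write $x\in X_b$, if every $t_i$ vanishes on $\RM$. Let $\pi:X\to Y$ map $(\xi,p,t)$ to $(\xi_\Gamma,p_\Gamma,\lambda_\Delta)$, where
\[
\lambda_\Delta^TB_\Delta\bv=\sum_it_i(\bv_i)\qquad\forall\bv\in\widetilde\bV .
\]

\begin{lemma}\label{lem:G}
The map $\pi:X_b\to Y$ is onto, and $y^TGy=\min\{s(x):x\in X_b,\ \pi x=y\}$.
\end{lemma}
\begin{proof}
Let $x\in X_b$ and $\pi x=y$. Rigid motions are divergence free, so $\ell_i=b_i(\cdot,\xi)+t_i$ vanishes on $\RM$. By \eqref{eq:dual}, the bracket in \eqref{eq:G} is at most $\sum_i\|\ell_i\|_{*,i}^2$. Hence $y^TGy\le s(x)$.

Conversely, given $y$, let $(\xi,p)$ attain the minimum in \eqref{eq:G} and let $\bu\in\widetilde\bV$ attain the corresponding maximum. Then $a(\bu,\bv)=b(\bv,\xi)+\lambda_\Delta^TB_\Delta\bv$ for all $\bv\in\widetilde\bV$, and the maximum equals $a(\bu,\bu)$. Set $t_i=a_i(\bu_i,\cdot)-b_i(\cdot,\xi)\in\bV_i'$. Each $t_i$ vanishes on $\RM$, and $\sum_it_i(\bv_i)=\lambda_\Delta^TB_\Delta\bv$ on $\widetilde\bV$. Therefore $x=(\xi,p,t)\in X_b$ and $\pi x=y$. By \eqref{eq:dual}, $s(x)=a(\bu,\bu)+e(\xi,p)=y^TGy$.
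\end{proof}

\begin{lemma}\label{lem:xi}
For all $(\xi,p,t_i)\in X_i$,
\[
\mu_i^{-1}\|\xi-\bar\xi\|_{D_i}^2\le3\beta^{-2}\|b_i(\cdot,\xi)+t_i\|_{*,i}^2 .
\]
\end{lemma}
\begin{proof}
Let $\bv\in\bV\cap H_0^1(D_i)^d$. Then $t_i(\bv)=0$, and Friedrichs' inequality $\|\bv\|\le H_i\|\nabla\bv\|$ gives $a_i^+(\bv,\bv)\le3\mu_i\|\nabla\bv\|^2$. Thus $|b_i(\bv,\xi)|\le(3\mu_i)^{1/2}\|b_i(\cdot,\xi)+t_i\|_{*,i}\|\nabla\bv\|$, and \eqref{eq:infsup} gives the claim.
\end{proof}

\section{Subspace solvers and operators}\label{sec:prec}
\subsection{Patches and scaling operators}
A \emph{patch} $\omega$ is a set of subdomain indices. We fix a family of patches and let $n_i$ be the number of patches that contain $i$.

\begin{assumption}\label{as:pu}
We have $n_i\le n$. There are Lipschitz functions $\theta_\omega\ge0$ with $\sum_\omega\theta_\omega=1$ on $\overline\Omega$ such that $\theta_\omega=0$ on $\overline\Omega_i$ for $i\notin\omega$. On each $\Omega_i$ we have $|\nabla\theta_\omega|\le C_\theta/H_i$, and $\theta_\omega$ is constant on the core $\Omega_i\setminus\overline D_i$.
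\end{assumption}

Suppose that the subdomains form a shape regular coarse mesh, as in \cite{CPZ}. We then take one patch for each coarse vertex, consisting of the subdomains that share it, so $n\le2^d$. If $D_i=\Omega_i$, the coarse hat functions $\theta_\omega^H$ satisfy the assumption. If $D_i$ is a layer, we use $\chi_i\theta^H_\omega+(1-\chi_i)/n_i$ on $\Omega_i$ for $i\in\omega$. Here $\chi_i$ is a cutoff function equal to one on $\partial\Omega_i$ and to zero on the core.

On each finite element space, define the diagonal scaling
\[
\Theta_\omega\sum_kf_k\varphi_k=\sum_k\theta_\omega(z_k)f_k\varphi_k ,
\]
and on $X_i$ put $\Theta_\omega(\xi,p,t_i)=(\Theta_\omega\xi,\Theta_\omega p,t_i\circ\Theta_\omega)$. This scaling preserves continuity and homogeneous boundary conditions. It therefore maps $X_i$ into $X_i$ and $X$ into $X$. It does not involve the material coefficients.

Let $X_\omega=\{(x_i)_{i\in\omega}:x\in X\}$. The function $\Theta_\omega x$ vanishes outside the patch and depends only on $(x_i)_{i\in\omega}$, so $\Theta_\omega$ maps $X_\omega$ into $X$. On $X_i$ we have $\sum_{\omega\ni i}\Theta_\omega=I$.

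\subsection{The preconditioner}
We assemble the patch spaces only in the two means of each subdomain:
\[
\widetilde X=\Big\{\tilde x=(x^\omega)_\omega\in\prod_\omega X_\omega:\ m_i(x_i^\omega)=m_i(x_i^{\omega'})\text{ whenever }i\in\omega\cap\omega'\Big\}.
\]
The energy, the averaging operator and the restriction operator are
\[
\tilde s(\tilde x)=\sum_\omega\sum_{i\in\omega}\frac{s_i(x_i^\omega)}{n_i},\qquad
E_D\tilde x=\sum_\omega\Theta_\omega x^\omega,\qquad
Rx=\big((x_i)_{i\in\omega}\big)_\omega .
\]
They satisfy
\begin{equation}\label{eq:ER}
E_DRx=x,\qquad\tilde s(Rx)=s(x)\qquad\forall x\in X.
\end{equation}
The form $\tilde s$ is positive definite on $\widetilde X$. Indeed, if $\tilde s(\tilde x)=0$, the differences $x_i^\omega-x_i^{\omega'}$ lie in $\ker m_i$ and have zero energy, so they vanish. Then $\tilde x=Rx$ with $x=E_D\tilde x$ and $s(x)=0$.

Let $\widetilde X_b=\{\tilde x\in\widetilde X:E_D\tilde x\in X_b\}$, and let $\widetilde S_b$ be the matrix of $\tilde s$ on this space. By Lemma \ref{lem:G} and \eqref{eq:ER}, the map $F=\pi E_D:\widetilde X_b\to Y$ is onto. Our preconditioner is the symmetric positive definite matrix
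\begin{equation}\label{eq:M}
M^{-1}=F\,\widetilde S_b^{-1}F^T .
\end{equation}

\subsection{The patch and coarse sub-solvers}
To apply $\widetilde S_b^{-1}$, we enforce the balance condition in each subdomain by a multiplier in $\RM$. These conditions are independent, because $\bV$ contains no nonzero piecewise rigid motion. We split $\widetilde X$ into the patch spaces
\[
X_\omega^0=\{x^\omega\in X_\omega:m_i(x_i^\omega)=0\text{ for all }i\in\omega\}
\]
and a complement of dimension $2N$. The complement is spanned by the images under $R$ of one basis function of $W$ and one of $Q$ for each $i$, supported in $\overline D_i$ and with nonzero mean.

Different spaces $X_\omega^0$ are not coupled to each other, and $\tilde s$ is positive definite on each. Writing the dual norms as the first maximum in \eqref{eq:dual} turns the problem on $X_\omega^0$ into a Biot system on the patch, with the finite rank terms $\Pi_i$ and $m_i$ and with coefficients rescaled by $n_i$. Displacement jumps are prescribed inside the patch. On the part of its boundary that lies in $\Omega$, the displacement has Dirichlet conditions and $p$ has natural conditions.

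Eliminating these independent problems leaves a nonsingular symmetric coarse problem for the means and the multipliers. It has
\[
\big(2+\tfrac12d(d+1)\big)N
\]
unknowns, and two subdomains are coupled only if they belong to a common patch. As in BDDC, one application of $M^{-1}$ consists of local solves and one sparse coarse solve.

\section{Convergence rate estimates}\label{sec:conv}
Assumptions \ref{as:fe}, \ref{as:sub} and \ref{as:pu} hold throughout this section. The letter $C$ denotes constants that depend only on $d$, the element types, the mesh regularity constants, $C_P$, $C_K$ and $C_\theta$.

\subsection{Stability of the scaling and averaging operators}
\begin{lemma}\label{lem:cut}
If $x=(\xi,p,t_i)\in X_i$ and $m_i(x)=0$, then $s_i(\Theta_\omega x)\le C\beta^{-2}s_i(x)$.
\end{lemma}
\begin{proof}
Let $\theta_c\in[0,1]$ be the value of $\theta_\omega$ on the core, with $\theta_c=0$ if the core is empty. Put $\theta=\theta_\omega-\theta_c$ and $\Theta=\Theta_\omega-\theta_cI$. Since $s_i(\Theta_\omega x)\le2s_i(x)+2s_i(\Theta x)$, it suffices to bound $s_i(\Theta x)$.

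For any finite element function $f$, the function $\Theta f$ vanishes on the core. Unmarked norms below are taken over $D_i$. Let $z_K$ be the barycenter of an element $K$. For $z_k\in K$ we have $|\theta(z_k)-\theta(z_K)|\le C_\theta h_K/H_i$, so \eqref{eq:elem} gives
\begin{equation}\label{eq:super}
\|\Theta f-\theta(z_K)f\|_K\le C\frac{h_K}{H_i}\|f\|_K .
\end{equation}
We use $|\theta|\le1$ and the inverse inequality, and sum over the elements of $D_i$. This yields
\begin{equation}\label{eq:theta}
\|\Theta f\|\le C\|f\|,\qquad\|\nabla\Theta f\|\le\|\nabla f\|+CH_i^{-1}\|f\|,
\end{equation}
the second bound being for continuous $f$.

We first estimate the mechanical term. For $\bv\in\bV_i$, \eqref{eq:korn} and \eqref{eq:theta} imply
\begin{equation}\label{eq:v}
\mu_i\|\nabla\bv\|^2+\mu_i\|\nabla\Theta\bv\|^2+a_i^+(\Theta\bv,\Theta\bv)\le Ca_i^+(\bv,\bv).
\end{equation}
With $\ell=b_i(\cdot,\xi)+t_i$, we have
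\[
b_i(\bv,\Theta\xi)+t_i(\Theta\bv)=\ell(\Theta\bv)+b_i(\bv,\Theta\xi)-b_i(\Theta\bv,\xi).
\]
The last two terms are integrals over $D_i$. By \eqref{eq:theta}, \eqref{eq:v} and Lemma \ref{lem:xi} with $\bar\xi=0$,
\begin{equation}\label{eq:mech}
\|b_i(\cdot,\Theta\xi)+t_i\circ\Theta\|_{*,i}\le C\big(\|\ell\|_{*,i}+\mu_i^{-1/2}\|\xi\|\big)\le C\beta^{-1}\|\ell\|_{*,i}.
\end{equation}

Next, we have
\[
e_i(\Theta\xi,\Theta p)=\lambda_i^{-1}\|\Theta\xi-\alpha_i\Theta p\|^2+c_{0,i}\|\Theta p\|^2+\kappa_i\|\nabla\Theta p\|^2 .
\]
Since $\bar p=0$, \eqref{eq:poincare} and \eqref{eq:theta} give $\|\Theta p\|\le C\|p\|$ and $\|\nabla\Theta p\|\le C\|\nabla p\|$. It remains to prove
\begin{equation}\label{eq:couple}
\|\Theta\xi-\alpha_i\Theta p\|\le C\|\xi-\alpha_ip\| .
\end{equation}
In case (a), $\xi-\alpha_ip$ lies in the space of higher degree, and $\Theta\xi-\alpha_i\Theta p=\Theta(\xi-\alpha_ip)$ by the choice of bases. So \eqref{eq:couple} follows from \eqref{eq:theta}. In case (b), on each element,
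\[
\Theta\xi-\alpha_i\Theta p=\theta(z_K)(\xi-\alpha_ip)-\alpha_i\big(\Theta p-\theta(z_K)p\big).
\]
Let $h_i$ be the mesh size in $\Omega_i$. By \eqref{eq:super} and \eqref{eq:poincare}, the last term has norm at most $C\alpha_ih_i\|\nabla p\|$ on $D_i$. Since $\xi$ is constant on $K$, the inverse inequality and quasi-uniformity give $\alpha_ih_i\|\nabla p\|_K\le C\|\xi-\alpha_ip\|_K$. This proves \eqref{eq:couple}.

Hence $e_i(\Theta\xi,\Theta p)\le Ce_i(\xi,p)$, and \eqref{eq:mech} completes the proof.
\end{proof}

\begin{lemma}\label{lem:avg}
For all $\tilde x\in\widetilde X$, we have $s(E_D\tilde x)\le(1+Cn^2\beta^{-2})\,\tilde s(\tilde x)$.
\end{lemma}
\begin{proof}
Fix $i$, and let all sums run over the patches $\omega\ni i$. Put $\hat x=n_i^{-1}\sum_\omega x_i^\omega\in X_i$ and $w^\omega=x_i^\omega-\hat x$. The definition of $\widetilde X$ gives $m_i(w^\omega)=0$. Since $\sum_\omega\Theta_\omega=I$ and $\sum_\omega w^\omega=0$,
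\[
(E_D\tilde x)_i=\hat x+\sum_\omega\Theta_\omega w^\omega,\qquad
s_i(\hat x)+\frac1{n_i}\sum_\omega s_i(w^\omega)=\frac1{n_i}\sum_\omega s_i(x_i^\omega).
\]
Lemma \ref{lem:cut} and the Cauchy--Schwarz inequality now give
\[
s_i\big((E_D\tilde x)_i\big)\le\Big(s_i(\hat x)^{1/2}+C\beta^{-1}\sum_\omega s_i(w^\omega)^{1/2}\Big)^2
\le\big(1+C^2n_i^2\beta^{-2}\big)\frac1{n_i}\sum_\omega s_i(x_i^\omega).
\]
Summing over $i$ proves the lemma.
\end{proof}

\subsection{Condition number estimate}
We can now state the main result.

\begin{theorem}\label{thm:main}
Under Assumptions \ref{as:fe}, \ref{as:sub} and \ref{as:pu}, the preconditioner \eqref{eq:M} satisfies
\[
y^TMy\le y^TGy\le(1+Cn^2\beta^{-2})\,y^TMy\qquad\forall y\in Y,
\]
and hence
\[
\cond(M^{-1}G)\le1+Cn^2\beta^{-2}.
\]
The constant $C$ is independent of $h$, the $H_i$, $N$, the primal variables, $\Gamma_d$, $\Gamma_p$, and the coefficients $\mu,\lambda,\alpha,\kappa,c_0$.
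\end{theorem}
\begin{proof}
Since $F$ is onto, \eqref{eq:M} is equivalent to
\begin{equation}\label{eq:Mmin}
y^TMy=\min\{\tilde s(\tilde x):\tilde x\in\widetilde X_b,\ \pi E_D\tilde x=y\}.
\end{equation}
Let $x$ attain the minimum in Lemma \ref{lem:G}. By \eqref{eq:ER}, $Rx$ is admissible in \eqref{eq:Mmin}, so $y^TMy\le s(x)=y^TGy$.

Now let $\tilde x$ attain the minimum in \eqref{eq:Mmin}. Then $E_D\tilde x$ is admissible in Lemma \ref{lem:G}, and Lemma \ref{lem:avg} gives
\[
y^TGy\le s(E_D\tilde x)\le(1+Cn^2\beta^{-2})\,y^TMy .\qedhere
\]
\end{proof}

\begin{remark}[Block local solvers]
By \eqref{eq:Mmin}, the $s_i$ in the definition of $\tilde s$ may be replaced by uniformly equivalent forms. Suppose that $D_i=\Omega_i$ and $\lambda_i\ge\mu_i$, and write $\xi'=\xi-\bar\xi$ and $p'=p-\bar p$. Lemma \ref{lem:xi}, the bound $\|b_i(\cdot,\xi')\|_{*,i}^2\le d\|\xi'\|^2/(2\mu_i)$ and the triangle inequality show that $s_i$ is equivalent to
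\begin{align*}
&\|b_i(\cdot,\bar\xi)+t_i\|_{*,i}^2+\mu_i^{-1}\|\xi'\|^2+\kappa_i\|\nabla p\|^2+\Big(c_{0,i}+\frac{\alpha_i^2}{\lambda_i}\Big)\|p'\|^2\\
&\qquad+|\Omega_i|\Big(\lambda_i^{-1}(\bar\xi-\alpha_i\bar p)^2+c_{0,i}\bar p^2\Big),
\end{align*}
with constants depending only on $d$ and $\beta$. With this form, each patch problem splits into three positive definite problems: a Dirichlet problem of compressible elasticity, a mass matrix problem, and a reaction-diffusion problem. These are the three kinds of local solvers used in \cite{CPZ}. The fields are then coupled only through the coarse problem.
\end{remark}

\begin{remark}[Several materials along one subdomain boundary]\label{rem:cells}
The subdomains used to form $G$ may be arbitrary unions of the sets $\Omega_i$. The space $\widetilde\bV$ still lies between $\bV$ and $\prod_i\bV_i$, and $\pi$ simply retains fewer pressure coefficients. Lemma \ref{lem:G} and Theorem \ref{thm:main} hold with the same proofs. The size of the coarse problem is then determined by the number of sets $\Omega_i$.
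\end{remark}

\section{Lower bounds}\label{sec:lower}
The preconditioner \eqref{eq:M} differs from that of \cite{CPZ} in two ways: its local solvers overlap, and it couples the three fields. We show that neither feature can be dropped.

\subsection{Subdomain-local solvers}
\begin{theorem}\label{thm:local}
Let $\Omega=(0,1)^d$ be divided into $N\ge2^d$ equal cubes of side $H$, with a quasi-uniform mesh of maximal element diameter $h$. Let $\Gamma_p=\partial\Omega$, let all five coefficients equal one, and let $h\le\delta<H/2$. Let $M$ be any symmetric positive definite matrix such that the $p_\Gamma p_\Gamma$ block of $M^{-1}$ has the form
\[
Z+\sum_{i=1}^NZ_i ,
\]
where $Z$ is symmetric of rank at most $r$ and the $Z_i$ are symmetric positive semidefinite. Assume that the traces in $\range Z_i$ vanish at all points of $\Gamma$ at distance greater than $\delta$ from $\Omega_i$. Then
\[
\cond(M^{-1}G)\ge
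\begin{cases}
c\,\Big(\dfrac{\log(H/\delta)}{1+r/N}\Big)^2,&d=2,\\[3mm]
c\,\Big(\log^+\dfrac{H}{\delta(1+r/N)}\Big)^2,&d=3,
\end{cases}
\]
where $c>0$ depends only on the element types and the mesh regularity.
\end{theorem}
\begin{proof}
Let $k_0$ and $k_1$ be the extreme eigenvalues of $M^{-1}G$. For a pressure trace $q$, let $\mathcal Hq\in Q$ be its discrete harmonic extension, and define $S$ by $q^TSq=\|\nabla\mathcal Hq\|_\Omega^2$.

Minimize \eqref{eq:G} over $\xi_\Gamma$ and $\lambda_\Delta$ with $p_\Gamma=q$. The result is at least $q^TSq$. It is at most $3q^TSq$, by the choice $\xi=0$, $\lambda_\Delta=0$, $p=\mathcal Hq$ and Friedrichs' inequality. So the $p_\Gamma p_\Gamma$ block of $G^{-1}$ lies between $S^{-1}/3$ and $S^{-1}$, and
\begin{equation}\label{eq:sandwich}
\frac{k_0}3S^{-1}\le Z+\sum_iZ_i\le k_1S^{-1}.
\end{equation}

\emph{Step 1: removing the coarse term.} Write $Z_i=\sum_j\nu_{ij}u_{ij}u_{ij}^T$, where $\nu_{ij}>0$ and $(u_{ij})_j$ is an $S$-orthonormal basis of $\range Z_i$. Call $u_{ij}$ \emph{large} if $\nu_{ij}>k_1$. Color the cubes by their indices modulo $3$. The function $\mathcal Hu_{ij}$ vanishes in every cube that does not touch $\Omega_i$, so all vectors $u_{ij}$ of one color are $S$-orthonormal.

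Suppose that more than $r$ vectors of one color were large. Then some nonzero combination $u$ of them would satisfy $ZSu=0$, and $Su$ would violate the upper bound in \eqref{eq:sandwich}. Hence there are at most $3^dr$ large vectors in total.

Let $g$ be a functional on pressure traces with $Zg=0$ and $g(u_{ij})=0$ for all large $u_{ij}$. This imposes at most $28r$ linear conditions. For such $g$, \eqref{eq:sandwich} gives
\begin{equation}\label{eq:key}
\frac{k_0}3\,g^TS^{-1}g\le k_1\sum_{i,j}g(u_{ij})^2=k_1\sum_i\ \sup_{0\ne q\in\range Z_i}\frac{g(q)^2}{q^TSq}.
\end{equation}

\emph{Step 2: test functionals.} Put $m=\lfloor112r/N\rfloor+1$, so that $mN/4>28r$. We define a family of disjoint cells $\mathcal Z$.
\begin{itemize}
\item If $d=2$, let $H_*=H$ and $J=m$. The cells are the discs of diameter $H_*$ centered at the interior cross points. There are at least $N/4$ of them.
\item If $d=3$, let $H_*=H/m$ and $J=1$. Cut the interior vertical lines of the subdomain grid into segments of length $H_*$. The cells are the cylinders of diameter $H_*$ around these segments. There are at least $mN/4$ of them.
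\end{itemize}
Put $L=\log(H_*/(2\delta))$. Since $m\le112(1+r/N)$ and $k_1/k_0\ge1$, it suffices to prove $k_1/k_0\ge c(L/J)^2$ when $L\ge C_*J$, for a sufficiently large constant $C_*\ge1$.

In each cell use polar coordinates $(\rho,\phi)$, together with an axial coordinate $z\in(0,H_*)$ if $d=3$. Choose them so that $\Sigma_{\mathcal Z}=\{\phi=0,\ \delta<\rho<H_*/2\}$ lies in $\Gamma$. Define
\[
\|q\|_{\sharp,\mathcal Z}^2=\int_{\Sigma_{\mathcal Z}}\frac{q^2}{\rho},\qquad\|q\|_\sharp^2=\sum_{\mathcal Z}\|q\|_{\sharp,\mathcal Z}^2 .
\]
Consider the functions $\psi\in H_0^1(\Omega)$ given in each cell by
\[
\psi=f_{\mathcal Z}\big(\log(\rho/\delta)\big)\chi(z)\quad\text{for }\delta<\rho<H_*/2,\qquad
f_{\mathcal Z}(\sigma)\in\operatorname{span}\{\sin(j\pi\sigma/L):1\le j\le J\},
\]
and by zero elsewhere. Here $\chi=1$ if $d=2$ and $\chi=\sin(\pi z/H_*)$ if $d=3$. These functions form a space of dimension greater than $28r$. We can therefore choose $\psi$ with $\|\psi\|_\sharp=1$ such that
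\[
g(q)=\sum_{\mathcal Z}\int_{\Sigma_{\mathcal Z}}\frac{\psi q}{\rho}
\]
satisfies the conditions of Step 1.

The substitution $\sigma=\log(\rho/\delta)$ gives $\|\partial_\rho\psi\|_\Omega^2\le2\pi(\pi J/L)^2$. If $d=3$, write $f_{\mathcal Z}=w\sin(\pi\sigma/L)$. Then $|f_{\mathcal Z}|\le\pi|w|(L-\sigma)/L$ and $\rho=\frac12H_*e^{-(L-\sigma)}$. Hence $\|\partial_z\psi\|_{\mathcal Z}^2\le Cw^2H_*/L^2$, whereas $\|\psi\|_{\sharp,\mathcal Z}^2=w^2H_*L/4$. In both dimensions we conclude that
\begin{equation}\label{eq:psi}
\|\nabla\psi\|_\Omega\le CJ/L .
\end{equation}

\emph{Step 3: the right-hand side of \eqref{eq:key}.} Let $q\in\range Z_i$. Four half-lines of $\Gamma$, or half-planes if $d=3$, meet at the center of a cell. On at least one of them, the points with radius $\rho$ are at distance at least $\rho$ from $\Omega_i$. There $q$ vanishes for $\rho>\delta$. Integration along circular arcs therefore gives
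\[
q(\rho,0,z)^2\le2\pi\int_0^{2\pi}|\partial_\phi\mathcal Hq|^2\,d\phi,\qquad\text{and so}\qquad
\|q\|_{\sharp,\mathcal Z}^2\le2\pi\|\nabla\mathcal Hq\|_{\mathcal Z}^2 .
\]
Moreover, $q=0$ on $\Sigma_{\mathcal Z}$ unless $\mathcal Z$ is within distance $\delta$ of $\Omega_i$. The $i$th supremum in \eqref{eq:key} is thus at most $2\pi\sum\|\psi\|_{\sharp,\mathcal Z}^2$, where the sum runs over those cells. Each cell is counted for at most $12$ subdomains, so the right-hand side of \eqref{eq:key} is at most $24\pi k_1$.

\emph{Step 4: the left-hand side of \eqref{eq:key}.} The Scott--Zhang interpolant $\psi_h\in Q$ \cite{SZ} satisfies
\[
\|\nabla\psi_h\|_\Omega\le C\|\nabla\psi\|_\Omega,\qquad\|\psi-\psi_h\|_\Gamma^2\le Ch\|\nabla\psi\|_\Omega^2 .
\]
Since $\rho>\delta\ge h$ on $\Sigma_{\mathcal Z}$, \eqref{eq:psi} yields $\|\psi-\psi_h\|_\sharp\le CJ/L\le\frac12$ if $C_*$ is large enough. Hence $g(\psi_h)\ge\frac12$, and
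\[
g^TS^{-1}g\ge\frac{g(\psi_h)^2}{\|\nabla\psi_h\|_\Omega^2}\ge c\,(L/J)^2 .
\]
Inserting Steps 3 and 4 into \eqref{eq:key} completes the proof.
\end{proof}

The preconditioner of \cite{CPZ} satisfies the hypotheses with $\delta=h$ and with $r$ equal to the number of primal pressure variables. Its bound $C(1+\log(H/h))^2$ is therefore sharp whenever $r=O(N)$. The same lower bound applies with deluxe scaling, and with balancing corrections, which only change $Z$. For $r=O(N)$, a uniform condition number bound requires an overlap $\delta$ proportional to $H$.

\subsection{Block diagonal preconditioners}
\begin{theorem}\label{thm:block}
Let $\Omega=(0,1)^2$ be divided into $3\times3$ equal squares with central square $\Omega_1$, and let $\Gamma_d=\Gamma_p=\partial\Omega$. Let $W$ be continuous, and fix a mesh for which \eqref{eq:infsup} holds on $\Omega_1$. For $\tau\ge1$, let $\alpha=1$, let $\mu=1$ in $\Omega_1$, and let $\mu=\tau$ elsewhere. Assume that either
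\begin{itemize}
\item[(i)] $\lambda=\tau$, $\kappa=1$, $c_0=\alpha^2/\lambda$, and the primal displacement variables are the vertex values; or
\item[(ii)] $\lambda=\mu$, $\kappa=1/\tau$, $c_0=0$, and the primal variables are arbitrary.
\end{itemize}
Then there is $c>0$, independent of $\tau$, such that $\cond(M^{-1}G)\ge c\tau$ for every symmetric positive definite $M$ that is block diagonal with respect to $(\xi_\Gamma,p_\Gamma,\lambda_\Delta)$.
\end{theorem}
\begin{proof}
If $y'$ is obtained from $y$ by changing the sign of one block, then $y'^TMy'=y^TMy$. Hence $\cond(M^{-1}G)\ge y'^TGy'/y^TGy$. In this proof, constants may depend on the mesh but not on $\tau$.

Let $\varphi\in W\cap Q$ be the lowest order function that equals one at the mesh vertices in $\overline\Omega_1$ and zero at the others. For $\bv\in\widetilde\bV$, let $\bv_{\rm out}$ be the trace on $\partial\Omega_1$ taken from the neighboring squares. Let $\mathbf n$ be the outer normal of $\Omega_1$, and define $\lambda_*\in\Lambda$ by
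\[
\lambda_*^TB_\Delta\bv=\int_{\partial\Omega_1}(\bv_1-\bv_{\rm out})\cdot\mathbf n .
\]
By the divergence theorem, $b(\bv,\varphi)+\lambda_*^TB_\Delta\bv$ does not depend on $\bv_1$. Each outer square has a clamped side, so Korn's inequality bounds this functional by $C\tau^{-1/2}a(\bv,\bv)^{1/2}$.

In case (i) take $y=(\varphi_\Gamma,0,\lambda_*)$, and in case (ii) take $y=(\varphi_\Gamma,\varphi_\Gamma,\lambda_*)$. We have $e(\varphi,0)=\|\varphi\|_\Omega^2/\tau$ in case (i) and $e(\varphi,\varphi)=\|\nabla\varphi\|_\Omega^2/\tau$ in case (ii). Thus \eqref{eq:G} gives $y^TGy\le C/\tau$ in both cases.

In case (i) take $y'=(\varphi_\Gamma,0,-\lambda_*)$. Restricting $\bv$ in \eqref{eq:G} to functions that vanish outside $\Omega_1$ gives
\[
y'^TGy'\ge\min_{\xi}\max_{\bv}\big[2b_1(\bv,\xi+1)-a_1(\bv,\bv)\big],
\]
where $\xi\in W_1$ equals one on $\partial\Omega_1$ and $\bv\in\bV_1$ vanishes at the four corners. The right-hand side is independent of $\tau$, and the minimum is attained. Suppose that it were zero. Then $b_1(\bv,\xi+1)=0$ for all these $\bv$, and \eqref{eq:infsup} would force $\xi=1$. This would give $\int_{\partial\Omega_1}\bv\cdot\mathbf n=0$ for all these $\bv$, which is false. So $y'^TGy'\ge c$.

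In case (ii) take $y'=(\varphi_\Gamma,-\varphi_\Gamma,\lambda_*)$. Every pair in \eqref{eq:G} then has $\xi-p=2$ on $\partial\Omega_1$. Since the mesh is fixed, $y'^TGy'\ge\min\|\xi-p\|_{\Omega_1}^2\ge c$.
\end{proof}

Case (i) lies within the setting of \cite{CPZ}. It does not contradict \cite[Theorem 5.7]{CPZ}, whose constant is stated to be independent of $N$, $h$ and $H$. It shows that this constant must depend on the coefficient contrast.

\section{Conclusion}
The reduced three-field Biot system admits a preconditioner whose condition number is bounded independently of the discretization and of all material coefficients. Its coarse problem is sparse and has a fixed number of unknowns per subdomain. The price is that the local problems are posed on patches and that the fields are coupled. The lower bounds show that both features are needed, in the sense of Theorems \ref{thm:local} and \ref{thm:block}.

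The analysis requires the local inf-sup condition \eqref{eq:infsup}. Material changes along a subdomain boundary are covered only through Remark \ref{rem:cells}, at the cost of more coarse unknowns. We report no numerical experiments, and a comparison of computing times with the method of \cite{CPZ} remains to be done.

\end{document}
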